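\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ow}{\overline{w}}
\newcommand{\uw}{\underline{w}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Four-Dimensional Steady Ricci Solitons with Unbounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct complete gradient steady K\"ahler-Ricci solitons of real dimension four with positive bounded scalar curvature, proper potential, unbounded Ricci curvature, and infinite topological type.
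Their curvature tensor can be made to outgrow any given function of the distance.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{gradient steady Ricci soliton} is a connected Riemannian manifold $(M,g)$ with a function $h$, the \textit{potential}, that satisfies
\begin{equation}\label{soliton}
Rc = \nabla^2 h .
\end{equation}
The scalar curvature $S$ of such a soliton obeys the first integral \cite{Ham95}
\begin{equation}\label{firstintegral}
S + |\nabla h|^2 = \mathcal{C}
\end{equation}
for a constant $\mathcal C$, and Chen \cite{Chen09} proved that $S \ge 0$ when $g$ is complete.
So a complete steady soliton always has bounded scalar curvature.
In dimensions two and three its sectional curvature is nonnegative \cite{Chen09}, and the whole curvature tensor is then bounded.
This paper settles the question of whether the curvature must also be bounded in dimension four when the soliton is not Ricci-flat.

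Ricci-flat metrics have to be set aside because of the examples of Anderson, Kronheimer, and LeBrun \cite{AKL89}, which have infinite topological type and may have unbounded curvature.
For other four-dimensional solitons, the known results point towards boundedness.
Munteanu and Wang \cite{MW15} showed that a shrinking soliton with bounded scalar curvature satisfies $|Rm| \le CS$.
Cao and Cui \cite{CC20} bounded the curvature of a steady soliton when $Rc>0$ and $S$ attains its maximum, and also when $S \to 0$ at infinity.
In the second case Chan \cite{Chan19} obtained $|Rm| \le CS$.
Chow, Freedman, Shin, and Zhang \cite{CFSZ20} proved that a steady soliton has bounded curvature if it is a singularity model.
See \cite{CH25} for estimates in higher dimensions, and \cite{Deng26,DW26} for recent classification results in dimension four.

On the side of examples, Cao \cite{Cao96} found a steady K\"ahler-Ricci soliton on the canonical bundle of $\C P^1$.
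Biquard and Macbeth \cite{BM24} and Conlon and Deruelle \cite{CD25} constructed solitons on crepant resolutions of cones, which include neighborhoods of every finite chain of $(-2)$-curves.
Further K\"ahler examples appear in \cite{AC23,CCL24,Sch21}.
To our knowledge, no complete steady soliton with unbounded Ricci curvature was known in any dimension.
Nor do we know of an earlier four-dimensional one, other than Ricci-flat metrics, with unbounded curvature or infinite topological type.

Our construction has a parallel in work of Stolarski \cite{Sto15}; see also Wink \cite{Wink17} and Appleton \cite{App17}.
Stolarski showed that a cigar-like fiber can be twisted over a Fano K\"ahler-Einstein base by an arbitrary amount $q$ and still give a complete steady soliton, provided that the base is large.
His comparison argument works once $\mathcal C\lambda^2$, where $\lambda$ is the size of the base, exceeds a constant times $q^2$.
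We let the twisting increase infinitely many times along the end of a single manifold.
It reaches the value $j$ only after the base has grown enough for a quantity $c_j$ to be much larger than $j^2$.
Each increase creates a critical point of the potential, and the Ricci curvature at that point records the twisting.

\begin{thm}\label{mainthm}
Let $0<a_1<a_2<\cdots$, put $c_j = a_1+\dots+a_j$, and assume that
\begin{equation}\label{large}
\sum_{j \ge 1} j^4 \exp\Big(-\frac{c_j}{4j^2}\Big) < \infty .
\end{equation}
To this sequence one can associate a smooth complete gradient steady K\"ahler-Ricci soliton $(M,g,h)$ of real dimension four such that
\begin{enumerate}[(a)]
\item $0<S\le 1$, and $h$ is proper and bounded below,
\item for every $j \in \Z$ there is a point $q_j$ at which the eigenvalues of $Rc$ are
$$\frac j2,\quad \frac j2,\quad \frac{1-j}2,\quad \frac{1-j}2,$$
\item $M$ is simply connected, $H_2(M,\Z)$ has infinite rank, and $g$ is irreducible.
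\end{enumerate}
Different sequences give non-homothetic solitons.
\end{thm}

\noindent Condition (\ref{large}) holds, for instance, when $a_j = j^2$.
By (b), the Ricci curvature is unbounded both above and below.
Taking products with $\R^k$, we see that the Ricci curvature of complete steady solitons is automatically bounded exactly in dimensions at most three.
The full curvature tensor obeys no growth bound at all.

\begin{thm}\label{growththm}
Let $\Theta : [0,\infty) \to (0,\infty)$ be nondecreasing.
The sequence in Theorem \ref{mainthm} can be chosen so that, for some $o \in M$,
$$\limsup_{q \to \infty} \frac{|Rm|(q)}{\Theta\big(\operatorname{dist}(o,q)\big)} = \infty .$$
\end{thm}

The argument runs as follows.
We begin by reducing the soliton equation for a class of $T^2$-invariant metrics to a Dirichlet problem for one elliptic equation in a half-plane, and we determine when a solution closes up smoothly.
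We then solve the Dirichlet problem with the help of an explicit barrier, which has one term for each value of the twisting.
A lower bound on one derivative of the solution gives completeness, after which we read off the curvature and the topology.
The local computation behind the reduction is in the appendix.

The manifold $M$ is of the type introduced in \cite{AKL89}.
The form of the metric is a torus-invariant case of LeBrun's extension \cite{LeB91} of the Gibbons-Hawking ansatz \cite{GH78}.
Streets and Ustinovskiy \cite{SU22} used a related ansatz for solitons with torsion.
The two-point maximum principle in Proposition \ref{monotone} is in the style of Korevaar \cite{Kor83}.

\section{Setup}

Fix a sequence satisfying (\ref{large}).
Then $c_j/j^2 \to \infty$, and hence $a_j \to \infty$.
With $c_0=0$, define
$$\ell_j(x) = jx - c_{|j|} \quad (j \in \Z), \qquad \phi(x) = \max_{j \in \Z} \ell_j(x) = \sum_{j\ge1} \big(|x|-a_j\big)_+ .$$
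Put $x_j = a_j$ for $j \ge 1$ and $x_j = -a_{1-j}$ for $j \le 0$.
Then $\phi = \ell_j$ on the interval $I_j = (x_j,x_{j+1})$.
We call the $I_j$ \textit{edges} and the $x_j$ \textit{vertices}.

Let $H = \R \times [0,\infty)$ have coordinates $(x,\tau)$, let $T^2$ have coordinates $\theta,\vartheta \in \R/2\pi\Z$, and set $z = \sqrt\tau\, e^{i\vartheta}$.
Define
$$M = (H \times T^2)/\sim ,$$
where $\sim$ collapses the torus over each $(x_j,0)$ to a point $q_j$, and identifies two points over $(x,0)$, $x \in I_j$, when they have the same value of $\theta+j\vartheta$.
Over $I_j \times [0,\infty)$ we use the chart $(x,z,\theta+j\vartheta)$.
Near $q_j$ we use the chart $p=(p_1,p_2) \in \C^2$ given by
\begin{equation}\label{hopf}
x-x_j = |p_1|^2-|p_2|^2, \qquad z = e^{\phi(x_j)/2}p_1p_2, \qquad \arg p_1 = \theta+j\vartheta .
\end{equation}
These charts make $M$ a smooth manifold, and the map $(x,z) : M \to \R \times \C$ is proper.

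Given a function $h(x,\tau)$ with $h_\tau>0$, write $w = e^h$ and $V = w_\tau$.
On $\{\tau>0\}$ consider the metric and the two-form
\begin{equation}\label{ansatz}
\begin{aligned}
g &= V\,dx^2 + 4h_\tau |dz|^2 + 4V^{-1}\eta^2, \qquad \eta = d\theta + h_x\,d\vartheta,\\
\omega &= 2\,dx\wedge\eta + 2i\,h_\tau\, dz\wedge d\bar z .
\end{aligned}
\end{equation}
By Proposition \ref{kahler} in the appendix, $(g,\omega)$ is K\"ahler and satisfies (\ref{soliton}) whenever
\begin{equation}\label{pde}
\cF[w] := (\log w)_{xx} + \tau w_{\tau\tau} = 0 .
\end{equation}
For example, $w = 1+\tau$ gives the product of a cigar and a flat cylinder.
The boundary condition that will close up the metric on $M$ is $h(x,0) = \phi(x)$.

\begin{remark}\label{interior}
We use two features of (\ref{pde}) repeatedly.
First, it is invariant under the substitutions
$$h \mapsto h(x_*+\delta x,\delta^2\tau) \qquad\text{and}\qquad h \mapsto h(x,e^c\tau)-c .$$
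The second of these changes $g$ only by a rescaling of the coordinate $z$.
Second, (\ref{pde}) says that $u=h$ solves
\begin{equation}\label{divform}
\partial_x(\tau^{-1}u_x) + \partial_\tau(e^h u_\tau) = 0 .
\end{equation}
So does $u = h-\ell$, for any affine function $\ell(x)$.
By the De Giorgi-Nash and Schauder estimates \cite[Chapters 6 and 8]{GT}, a local bound on $|h|$ in $\{\tau>0\}$ bounds all derivatives of $h$ on smaller sets.
It then also bounds all derivatives of $h-\ell$ by multiples of $\sup|h-\ell|$.
We call these the \textit{interior estimates}.
\end{remark}

\begin{lem}\label{comparison}
Let $Q \subset \{\tau>0\}$ be a bounded open rectangle, and let $w,\hat w \in C^2(Q)\cap C(\overline Q)$ be positive on $\overline Q$.
Suppose that $\cF[w]=0$, $\cF[\hat w]<0$, and $\hat w_{\tau\tau}\le 0$ in $Q$.
If $w \le \hat w$ on $\partial Q$, then $w \le \hat w$ in $Q$.
\end{lem}

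\begin{proof}
Otherwise $w/\hat w$ has an interior maximum $\mu>1$.
At that point $(\log w)_{xx} \le (\log\hat w)_{xx}$ and $w_{\tau\tau} \le \mu\hat w_{\tau\tau} \le \hat w_{\tau\tau}$.
Hence $0 = \cF[w] \le \cF[\hat w]<0$, which is absurd.
\end{proof}

To study solutions near $\tau=0$, we regard functions on $H$ as $O(4)$-invariant functions of $(x,\xi) \in \R\times\R^4$ by setting $\tau = |\xi|^2/4$.
Then
\begin{equation}\label{lift}
(\tau\psi)_{\tau\tau} = \Delta_\xi\psi \qquad\text{and}\qquad (\tau\psi)_\tau = \psi + \tfrac12\,\xi\cdot\nabla_\xi\psi .
\end{equation}
An invariant function is smooth in $(x,\xi)$ if and only if it is smooth in $(x,\tau)$ up to $\tau=0$, and its derivatives in either set of variables control those in the other \cite{Whi43}.

\begin{prop}\label{edge}
Let $h$ be continuous on $B = [-1,1]\times[0,1]$ and a smooth solution of (\ref{pde}) in the interior.
Assume that
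\begin{enumerate}[(i)]
\item $\ell(x) := h(x,0)$ is affine and $h \ge \ell$ on $B$, and
\item $|h| \le \eps \le \frac12$ on $B$.
\end{enumerate}
Then $h$ is smooth up to $\tau=0$ on $[-\frac14,\frac14]\times[0,\frac14]$, and there its derivatives of order $k$ are bounded by $C_k\eps$, with $C_k$ universal.
\end{prop}

\begin{proof}
Let $\sigma = (|x|-\frac12)_+$ and
$$b = \sigma^4 + \sigma^3\tau^{1/2} + 600\,(2\tau-\tau^{3/2}).$$
Then $b \ge 0$ on $B$, and $b \ge \frac1{16}$ on the top and the two sides.
In the interior $b_{xx} \ge 0$, $b_{\tau\tau}<0$, and
$$b_{xx} + \tfrac12\tau b_{\tau\tau} = 12\sigma^2 + 6\sigma\tau^{1/2} - \tfrac18\sigma^3\tau^{-1/2} - 225\,\tau^{1/2} < 0 .$$
Indeed, $\sigma \le \frac12$ and $\frac18\sigma^3\tau^{-1/2} + 144\,\tau^{1/2} \ge \sqrt{72}\,\sigma^{3/2} \ge 12\sigma^2$.
Since $e^\ell > \frac12$, the function $\hat w = e^\ell(1+64\eps b)$ satisfies
$$\cF[\hat w] \le 64\eps\,\big(b_{xx} + e^\ell\tau b_{\tau\tau}\big) < 0 .$$
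Also $we^{-\ell} \le e^{2\eps} \le 1+4\eps$, so $w \le \hat w$ on $\partial B$.
Lemma \ref{comparison} now gives
$$0 \le h-\ell \le C\eps\tau \qquad\text{for } |x| \le \tfrac12 .$$

Let $|x_*| \le \frac38$ and $0<s^2 \le \frac12$.
Apply the interior estimates to $h(x_*+sx,s^2\tau)$ on $\{|x|<\frac18,\ \frac12<\tau<2\}$.
For $\psi = (h-\ell)/\tau$ this yields
$$|\psi| + |h_\tau| + |\xi|\,|\nabla\psi| \le C\eps \qquad \text{on } \{|x| \le \tfrac38,\ 0<\tau\le\tfrac12\},$$
where $\nabla$ is the gradient in $\R^5$.
In particular $e^h$ is uniformly Lipschitz in $(x,\xi)$, and $|\nabla_\xi h| \le C\eps|\xi|$.
By (\ref{lift}), away from the axis $\{\xi=0\}$ equation (\ref{pde}) reads
\begin{equation}\label{psieq}
\psi_{xx} + e^h\Delta_\xi\psi = -e^h\big(\psi+\tfrac12\,\xi\cdot\nabla_\xi\psi\big)^2 .
\end{equation}
It follows that $|\psi_{xx} + \operatorname{div}_\xi(e^h\nabla_\xi\psi)| \le C\eps^2$ there.

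The axis has codimension four and $|\nabla\psi| \le C\eps/|\xi|$.
Cutting off at distance $s$ from the axis therefore produces an error $O(s^2)$ in the weak form of this equation, and $\psi$ is a $W^{1,2}$ weak solution across the axis.
Thus $\psi \in C^{1,1/2}$, with norm at most $C\eps$ on smaller sets.
Repeated use of the Schauder estimates in (\ref{psieq}) bounds all higher derivatives of $\psi$ in the same way.
Since $h = \ell+\tau\psi$ and $|\ell'| \le \eps$, the proposition follows.
\end{proof}

\begin{definition}
Let $r = \sqrt{x^2+4\tau}$, which is the Euclidean norm of $(x,\xi)$.
We write $u = O_*(r^a)$ if $u$ is smooth on a punctured neighborhood of the origin in $H$ and $|\partial_x^k\partial_\tau^l u| \le C_{kl}\, r^{a-k-2l}$ there for all $k,l \ge 0$.
Equivalently, $|\nabla^k u| \le C_k r^{a-k}$ in $\R^5$ for all $k$.
\end{definition}

\begin{prop}\label{vertex}
Let $h$ be continuous near the origin in $H$ and a smooth solution of (\ref{pde}) for $\tau>0$.
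Put $h^0 = (j-\frac12)x + \frac12 r$, and assume that
\begin{enumerate}[(i)]
\item $h(x,\tau) \ge h(x,0) = h^0(x,0)$, and
\item $|h| \le Cr^{1/2}$.
\end{enumerate}
Then $h = h^0+\tau\psi$ with $\psi = O_*(r^{-1/4})$.
\end{prop}

\begin{proof}
Suppose that $|h| \le Cr^\gamma$ for some $\gamma \in [\frac12,1]$.
For small $\delta$, the solution $h(\delta x,\delta^2\tau)$ is $O(\delta^\gamma)$ on $\{r<4\}$.
We estimate its derivatives along $\{r=1\}$.
Near the two points $(\pm1,0)$ we use Proposition \ref{edge}, after a fixed rescaling, and elsewhere we use the interior estimates.
The result is $h = O_*(r^\gamma)$.
Since $h-h^0$ vanishes when $\tau=0$, the function $\psi = (h-h^0)/\tau$ is $O_*(r^{\gamma-2})$.

We have $h^0_{xx} = 2\tau r^{-3}$ and $h^0_{\tau\tau} = -2r^{-3}$, so $h^0_{xx}+\tau h^0_{\tau\tau}=0$.
Let $\Delta$ denote the Laplacian of $\R^5$.
By (\ref{pde}) and (\ref{lift}),
\begin{equation}\label{poisson}
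\Delta\psi = (1-e^h)h_{\tau\tau} - e^hh_\tau^2 = O_*(r^{2\gamma-4}) .
\end{equation}
Recall that $\Delta r^{-a} = a(a-3)r^{-a-2}$.

First take $\gamma=\frac12$.
If $K$ is large, then for every $\mu>0$ the functions $Kr^{-1}+\mu r^{-3}\pm\psi$ are superharmonic on a fixed punctured ball.
They are nonnegative on its outer boundary and tend to $+\infty$ at its center, so they are nonnegative.
Letting $\mu \to 0$ gives $|\psi| \le Kr^{-1}$, and hence $|h| \le Cr$.

We may now take $\gamma=1$.
The same argument with $Kr^{-1/4}$ in place of $Kr^{-1}$ gives $|\psi| \le Kr^{-1/4}$.
The derivative bounds follow from (\ref{poisson}) and the Schauder estimates on annuli.
\end{proof}

\begin{thm}\label{closing}
Assume that $h$ is continuous on $H$ and a smooth solution of (\ref{pde}) for $\tau>0$, and that
\begin{enumerate}[(i)]
\item $w_\tau \ge 1$ for $\tau>0$, and
\item for each $L$ there is a $C_L$ with $0 \le h-\phi \le C_L\tau^{1/4}$ on $[-L,L]\times[0,1]$.
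\end{enumerate}
Then, after a $C^2$ change of the chart at each $q_j$, the triple $(g,\omega,h)$ extends to a smooth gradient steady K\"ahler-Ricci soliton on $M$.
It satisfies $S+|\nabla h|^2=1$, and $Rc$ has the double eigenvalues $j/2$ and $(1-j)/2$ at $q_j$.
\end{thm}

\begin{proof}
Let $x_* \in I_j$.
The substitutions of Remark \ref{interior} allow us to assume that $h(x_*,0)=0$ and then to rescale until Proposition \ref{edge} applies.
So near $(x_*,0)$ we have $h = \ell_j+\tau\psi$ with $\psi$ smooth in $(x,\tau)$.
The functions $V \ge 1$ and $h_\tau = V/w$ are smooth and positive up to $\tau=0$, and
$$\eta = d(\theta+j\vartheta) + \psi_x \operatorname{Im}(\bar z\,dz) .$$
Thus $g$, $\omega$, and $h$ are smooth, and $g$ is positive definite, on $M\setminus\{q_j\}_{j\in\Z}$.
On this connected set (\ref{soliton}) holds by continuity, and hence so does (\ref{firstintegral}) for some $\mathcal C$.

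At the vertex $x_j$, translate $x$ and apply the second substitution of Remark \ref{interior} with $c=\phi(x_j)$.
Then (\ref{hopf}) becomes $x=|p_1|^2-|p_2|^2$ and $z=p_1p_2$, so that $r=|p|^2$.
By (ii), Proposition \ref{vertex} applies.
Since $h^0_\tau = r^{-1}$, it gives
$$h_\tau = r^{-1}\big(1+O_*(r^{3/4})\big), \qquad V = r^{-1}\big(1+O_*(r^{3/4})\big), \qquad \eta = \eta_0 + \psi_x\operatorname{Im}(\bar z\,dz),$$
where $\psi_x = O_*(r^{-5/4})$ and
$$\eta_0 = d\theta + h^0_x\,d\vartheta = r^{-1}\operatorname{Im}(\bar p_1\,dp_1 - \bar p_2\,dp_2).$$
The leading terms form the flat metric:
$$r^{-1}\big(dx^2+4|dz|^2\big) + 4r\,\eta_0^2 = 4|dp|^2 .$$
In this metric $|\bar z\,dz| \le Cr^{3/2}$, so $r^{1/2}(\eta-\eta_0)$ has norm $O(r^{3/4})$.
Because $x$ and $z$ are homogeneous quadratic polynomials in $p$ and $\bar p$, we conclude that
\begin{equation}\label{expansion}
g = 4|dp|^2 + O(|p|^{3/2}), \qquad h = j|p_1|^2+(1-j)|p_2|^2 + O(|p|^{7/2}),
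\end{equation}
and each derivative of an error term costs one power of $|p|$.
In the same way $\omega$ tends to the K\"ahler form of $4|dp|^2$.

So $g$ extends over $q_j$ in $C^{1,1/2}$, and $h$ extends in $C^3$.
At $q_j$ the gradient of $h$ vanishes, and $\nabla^2h$ has the double eigenvalues $j/2$ and $(1-j)/2$.
Their total is $1$.
Since $S = \Delta_gh$ away from $q_j$, this shows that $\mathcal C=1$.

Finally, pass to harmonic coordinates at $q_j$ \cite{DK81}.
They are of class $C^{2,1/2}$, and they are smooth away from $q_j$.
In them $g \in C^{1,1/2}$ and $h \in C^{2,1/2}$, and away from $q_j$
$$-\tfrac12 g^{ab}\partial_a\partial_b g_{cd} + Q_{cd}(g,\partial g) = \nabla_c\nabla_dh, \qquad g^{ab}\partial_a\partial_bh = 1-|\nabla h|^2,$$
with $Q$ quadratic in $\partial g$.
As $\partial g$ is bounded, the first equation holds weakly across $q_j$.
The second holds there by continuity.
If $g \in C^{k,1/2}$ and $h \in C^{k+1,1/2}$ with $k \ge 1$, the first equation gives $g \in C^{k+1,1/2}$ and the second gives $h \in C^{k+2,1/2}$.
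Hence $g$ and $h$ are smooth.
The form $\omega$ is continuous, and parallel away from $q_j$, so it is smooth as well.
\end{proof}

\section{Existence}

By Theorem \ref{closing}, what remains to be found is a solution of (\ref{pde}) with properties (i) and (ii).
It will lie between
$$\uw = e^\phi+\tau$$
and the function
$$\ow = \tau + \sum_{j\in\Z} e^{\ell_j} + \tau\sum_{j\ne0} 16j^4E_j, \qquad\text{where } E_j = \Big(\frac{e^{\ell_j}}{\tau}\Big)^{1/(4j^2)} .$$
Note that $\uw$ is affine in $\tau$ and that $\uw \ge 1$.

\begin{thm}\label{existence}
Equation (\ref{pde}) has a solution $w = e^h$ which satisfies the hypotheses of Theorem \ref{closing} and the bounds $\uw \le w \le \ow$.
\end{thm}

We start with the barrier, which is where (\ref{large}) enters.

\begin{prop}\label{barrier}
The function $\ow$ is continuous on $H$ and smooth for $\tau>0$, and
\begin{enumerate}[(a)]
\item $\ow \ge \uw$, $\ow_\tau \ge 1$, and $\ow_{\tau\tau}<0$,
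\item $\cF[\ow]<0$,
\item for each $L$ there is a $C_L'$ with $\ow \le C_L'(1+\tau)$ whenever $|x| \le L$.
\end{enumerate}
\end{prop}

\begin{proof}
The series $\sum e^{\ell_j}$ converges locally uniformly with all derivatives because $c_j/j^2 \to \infty$.
Put $\epsilon_j = 1/(4j^2)$.
Then
$$\tau E_j = \tau^{1-\epsilon_j}e^{x/(4j)}\exp\Big(-\frac{c_{|j|}}{4j^2}\Big),$$
so (\ref{large}) gives the convergence of the other series, with all derivatives where $\tau>0$.
It also gives (c), and (a) holds term by term.

For (b), differentiate to get
$$\tau\,\ow_{\tau\tau} = -\sum_{j\ne0}(4j^2-1)E_j, \qquad \ow_{xx} = \sum_{j\ne0} j^2\big(e^{\ell_j}+\tau E_j\big).$$
Now $\ow \ge \tau$, and $\ow \ge \tau+e^{\ell_j} \ge \tau^{\epsilon_j}e^{(1-\epsilon_j)\ell_j}$.
Hence both $\tau E_j/\ow$ and $e^{\ell_j}/\ow$ are at most $E_j$.
Since $(\log\ow)_{xx} \le \ow_{xx}/\ow$, we obtain
\[
\cF[\ow] \le -\sum_{j\ne0}(2j^2-1)E_j < 0 . \qedhere
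\]
\end{proof}

\begin{remark}
The factor $\exp(-c_{|j|}/4j^2)$ measures how strongly the edge with twisting $j$ affects a fixed compact set.
It is small when $c_{|j|} \gg j^2$.
This is the counterpart of the threshold $\mathcal C\lambda^2 \gtrsim q^2$ in \cite{Sto15}.
\end{remark}

For $m \ge 2$ let $Q_m = (-m,m)\times(\frac1m,m)$.
On $\partial Q_m$ prescribe the values $\uw$ on the bottom, $\ow$ on the top, and the affine interpolation in $\tau$ on each side.
By Proposition \ref{barrier}(a), these values lie between $\uw$ and $\ow$, and on the sides their slope in $\tau$ is at least $1$.

\begin{prop}\label{dirichlet}
There is a solution $w_m \in C^\infty(Q_m)\cap C(\overline Q_m)$ of (\ref{pde}) with these boundary values.
It satisfies $\uw \le w_m \le \ow$.
\end{prop}

\begin{proof}
Let $f$ be the logarithm of the boundary data, which is Lipschitz.
Let $\mathcal K$ be the set of $v \in C(\overline Q_m)$ with $\min f \le v \le \max f$.
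For $v \in \mathcal K$, let $Tv$ be the weak solution of
$$\partial_x(\tau^{-1}u_x)+\partial_\tau(e^vu_\tau)=0, \qquad u|_{\partial Q_m}=f .$$
The maximum principle gives $T\mathcal K \subset \mathcal K$.
The global H\"older estimate \cite[Theorem 8.29]{GT} shows that $T\mathcal K$ is precompact.
Together with the energy bound and uniqueness for the linear problem, this shows that $T$ is continuous.
Schauder's fixed point theorem therefore provides a fixed point $h_m$.
It is smooth in $Q_m$ by elliptic regularity, and we set $w_m = e^{h_m}$.

The upper bound follows from Lemma \ref{comparison} and Proposition \ref{barrier}.
For the lower bound, fix $j \in \Z$ and $\eps>0$, and let
$$\check w = e^{\eps(x^2-m^2)}\big(e^{\ell_j}+\tau\big).$$
Then $\check w \le w_m$ on $\partial Q_m$, $\check w_{\tau\tau}=0$, and $(\log\check w)_{xx} \ge 2\eps$.
At an interior minimum of $w_m/\check w$ we would have $(\log w_m)_{xx} \ge 2\eps$ and $(w_m)_{\tau\tau} \ge 0$, contradicting (\ref{pde}).
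So $w_m \ge \check w$.
Now let $\eps \to 0$ and take the maximum over $j$.
\end{proof}

\begin{prop}\label{monotone}
We have $(w_m)_\tau \ge 1$ in $Q_m$.
\end{prop}

\begin{proof}
Write $w=w_m$ and $h=h_m$, and fix $\eps>0$.
For $|x| \le m$ and $\frac1m \le \tau_1 \le \tau_2 \le m$, define
$$D(x,\tau_1,\tau_2) = \log\frac{w(x,\tau_2)}{w(x,\tau_1)+\tau_2-\tau_1} + \eps(m^2-x^2).$$
We check that $D \ge 0$ on the boundary of this region.
This is clear if $\tau_1=\tau_2$, and if $|x|=m$ it follows from the slope of the boundary data.
If $\tau_1=\frac1m$, then
$$w(x,\tau_2) \ge \uw(x,\tau_2) = w(x,\tau_1)+\tau_2-\tau_1 .$$
If $\tau_2=m$, then
$$w(x,\tau_1)+\tau_2-\tau_1 \le \ow(x,\tau_1)+\tau_2-\tau_1 \le \ow(x,\tau_2) = w(x,\tau_2).$$

Suppose that $D$ attains its minimum at an interior point $(x,\tau_1,\tau_2)$, and let $\mu>0$ be the value there of the quotient in the definition of $D$.
The function
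$$(s_1,s_2) \mapsto w(x,s_2) - \mu\big(w(x,s_1)+s_2-s_1\big)$$
is nonnegative and vanishes at $(\tau_1,\tau_2)$.
Hence $w_{\tau\tau}(x,\tau_2) \ge 0 \ge w_{\tau\tau}(x,\tau_1)$, and (\ref{pde}) gives
$$h_{xx}(x,\tau_2) \le 0 \le h_{xx}(x,\tau_1).$$
With $s=\tau_2-\tau_1>0$, it follows that at $(x,\tau_1)$
$$\partial_x^2\log(w+s) = \frac{w}{w+s}\,h_{xx} + \frac{sw}{(w+s)^2}\,h_x^2 \ge 0 .$$
Therefore $D_{xx} \le -2\eps$ at the minimum, which is impossible.
So $D \ge 0$ everywhere.
Letting $\eps \to 0$ gives $w(x,\tau_2)-w(x,\tau_1) \ge \tau_2-\tau_1$.
\end{proof}

\begin{prop}\label{holder}
Let $L \ge 1$ and $m>L+1$.
Then
$$0 \le h_m-\phi \le C_L\tau^{1/4} \qquad\text{on } [-L,L]\times[\tfrac1m,1].$$
The constant $C_L$ depends only on upper bounds $N$ for $\ow$ on $[-L-1,L+1]\times[0,1]$ and $A$ for $|\phi'|$ on $[-L-1,L+1]$.
\end{prop}

\begin{proof}
The lower bound follows from $w_m \ge \uw$.
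For the upper bound, fix $|x_*| \le L$ and $0<\eps\le1$, and put $K = 1+A^2+N$.
On $Q = (x_*-1,x_*+1)\times(\frac1m,1)$ consider
$$\hat w = \Big(e^{\phi(x_*)}+\frac{9K}{\eps}\,\tau^{1/2}\Big)\exp\Big(\eps+\frac K\eps(x-x_*)^2\Big).$$
This function is concave in $\tau$, and
$$\cF[\hat w] \le \frac{2K}\eps - \frac{9K}{4\eps}\,\tau^{-1/2} < 0 .$$
On the top and the sides of $Q$ we have $\hat w \ge K \ge w_m$.
On the bottom we have $\hat w \ge e^\phi+\tau = w_m$, because $\phi(x) \le \phi(x_*)+\eps+K\eps^{-1}(x-x_*)^2$.
Lemma \ref{comparison} gives $w_m \le \hat w$, and since $\phi \ge 0$,
$$h_m(x_*,\tau) \le \phi(x_*)+\eps+9K\eps^{-1}\tau^{1/2}.$$
Choose $\eps=\tau^{1/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
By Proposition \ref{dirichlet} and the interior estimates, a subsequence of the $w_m$ converges in $C^\infty_{loc}(\{\tau>0\})$ to a solution $w$ with $\uw \le w \le \ow$.
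The inequalities of Propositions \ref{monotone} and \ref{holder} pass to the limit.
In particular $h=\log w$ extends continuously to $H$ with $h(x,0)=\phi(x)$.
\end{proof}

\section{Completeness}

From now on, $(M,g,h)$ is the soliton obtained from Theorems \ref{existence} and \ref{closing}.

\begin{thm}\label{complete}
The metric $g$ is complete, $0<S\le1$, and $h$ is proper and nonnegative.
\end{thm}

\begin{proof}
Since $V \ge 1$ and $h_\tau = V/w \ge 1/\ow$, formula (\ref{ansatz}) gives
$$g \ge dx^2 + \frac{4|dz|^2}{\ow}$$
on $\{\tau>0\}$, and hence on $M$ by continuity.
Along a curve of finite length, $x$ therefore stays in some interval $[-L,L]$.
By Proposition \ref{barrier}(c), the integral of $|dz|/\sqrt{1+|z|^2}$ along the curve is then finite, so $z$ stays bounded too.
As $(x,z)$ is proper, the curve remains in a compact set.
Thus $g$ is complete.

Chen's theorem \cite{Chen09} now gives $S \ge 0$, and the identity $S+|\nabla h|^2=1$ gives $S \le 1$.
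Every steady soliton satisfies
$$\Delta_g S + \langle\nabla h,\nabla S\rangle = -2|Rc|^2 .$$
Since $S(q_j)=1$, the strong maximum principle shows that $S>0$.
Lastly, $h \ge \log(e^\phi+\tau) \ge 0$, and $\log(e^\phi+\tau)$ is proper.
\end{proof}

\section{Geometric Properties}

Let $\Sigma_j \subset M$ be the set of points lying over $\overline{I_j}\times\{0\}$.
It is a two-sphere joining $q_j$ to $q_{j+1}$.

\begin{lem}\label{spheres}
The sphere $\Sigma_j$ is totally geodesic and has area $4\pi(x_{j+1}-x_j)$.
At some point of $\Sigma_j$, its tangent plane has sectional curvature at least $1/(x_{j+1}-x_j)$.
\end{lem}

\begin{proof}
The torus acts on $M$ by isometries, and $\Sigma_j$ is a component of the fixed set of the circle generated by $\partial_\vartheta-j\partial_\theta$.
So it is totally geodesic.
Its induced metric is $V\,dx^2+4V^{-1}d(\theta+j\vartheta)^2$, which gives the area.
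The last statement is the Gauss-Bonnet theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Completeness and part (a) are Theorem \ref{complete}, and part (b) is contained in Theorem \ref{closing}.

The maps $\tau \mapsto s\tau$, $0 \le s \le 1$, retract $M$ onto the infinite chain of spheres $\bigcup_j\Sigma_j$.
Hence $M$ is simply connected, and $H_2(M,\Z)$ is free on the classes $[\Sigma_j]$.
If $g$ were reducible, the de Rham decomposition of the K\"ahler manifold $M$ would make it a product of two simply connected surfaces.
Then $H_2(M,\Z)$ would have finite rank.
This proves (c).

It remains to recover the sequence from the homothety class of $g$.
The condition $\max S=1$ fixes the scale.
By (c) there is no nonzero parallel vector field, so $g$ determines $h$ once we require $\min h=0$.
We have $h_\tau>0$ for $\tau>0$, and $h_x=j$ along $I_j$.
So the critical set of $h$ consists of $\Sigma_0$ and the points $q_j$.
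The area $8\pi a_1$ of $\Sigma_0$ determines $a_1$.
The critical values $\phi(a_1)<\phi(a_2)<\cdots$ then determine the other terms, because
\[
\phi(a_{j+1})-\phi(a_j) = j\,(a_{j+1}-a_j). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{growththm}]
Take $a_{2i-1}=i^2$ and $a_{2i}=i^2+\delta_i$, with $0<\delta_i\le1$ to be chosen.
Then $a_j \ge j^2/4$ and $c_j \ge j^3/12$, so (\ref{large}) holds.
Moreover, $\ow$ and $|\phi'|$ are bounded on compact sets independently of the $\delta_i$.
Let $o$ be a point over $(x,\tau)=(0,1)$.

We claim that every point with $|x| \le L$ and $\tau=0$ is within a distance $D(L)$ of $o$, where $D(L)$ does not depend on the $\delta_i$.
The interior estimates bound $V$, $h_x$, and $h_\tau$ uniformly on $[-L,L]\times\{1\}$, and $V \ge 1$.
So the part of $M$ over this segment has uniformly bounded diameter.
Next, consider a curve on which only $\tau$ varies.
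By the Cauchy-Schwarz inequality and Proposition \ref{holder}, its length over $[2^{-k-1},2^{-k}]$, $k \ge 0$, is
$$\int\sqrt{h_\tau/\tau}\;d\tau \le \Big(\log2\int h_\tau\,d\tau\Big)^{1/2} \le C_L^{1/2}\,2^{-k/8}.$$
Summing over $k$ proves the claim.

Now choose $\delta_i \le 1$ so that $1/\delta_i \ge i\,\Theta\big(D(i^2+1)\big)$.
By Lemma \ref{spheres}, there is a point $q \in \Sigma_{2i-1}$ at which some sectional curvature is at least $i\,\Theta\big(\operatorname{dist}(o,q)\big)$.
These points leave every compact set as $i \to \infty$.
\end{proof}

\begin{remark}
The field $\nabla h$ is bounded, so each of these solitons generates a complete eternal K\"ahler-Ricci flow.
This flow has $0<S\le1$ at all points and times, while its Ricci curvature is unbounded on every time slice.
By \cite{CFSZ20}, the solitons cannot be finite-time singularity models of Ricci flows on closed four-manifolds.
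They also show that the hypothesis $S \to 0$ in \cite{CC20,Chan19} cannot be dropped, even for K\"ahler solitons whose potential is proper and whose scalar curvature attains its maximum.
\end{remark}

\section{Appendix: The Complex Structure}

We work on $\{\tau>0\}$, with $h_\tau>0$ and with $w$, $V$, $\eta$, $g$, and $\omega$ as in (\ref{ansatz}).
Let $J$ be the almost complex structure whose $(1,0)$-forms are spanned by $dz$ and
$$\alpha = \tfrac12V\,dx + i\eta .$$
Then $g = 4V^{-1}|\alpha|^2+4h_\tau|dz|^2$ is Hermitian for $J$, and its fundamental form is $\omega$.

\begin{prop}\label{kahler}
If $\cF[w]=0$, then $(g,J)$ is K\"ahler and $Rc = \nabla^2h$.
\end{prop}

\begin{proof}
Since $i\,dz\wedge d\bar z = d\tau\wedge d\vartheta$, we have
$$\omega = 2\,(dx\wedge d\theta + dh\wedge d\vartheta),$$
which is closed.
Let $\Omega = \alpha\wedge dz$.
From
$$d\alpha = \tfrac12V_\tau\,d\tau\wedge dx + i\,d(h_x)\wedge d\vartheta, \qquad dz = z\Big(\frac{d\tau}{2\tau}+i\,d\vartheta\Big)$$
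we find
$$d\Omega = \frac{iz}{2\tau}\,\big(\tau V_\tau+h_{xx}\big)\,d\tau\wedge dx\wedge d\vartheta .$$
The factor $\tau V_\tau+h_{xx}$ equals $\cF[w]$, so $\Omega$ is a closed, nowhere vanishing $(2,0)$-form.
Hence $J$ is integrable, $g$ is K\"ahler, and $\Omega$ is holomorphic.

The squared norm of $\Omega$ is a constant multiple of $V/h_\tau = e^h$.
The Ricci form is therefore
$$i\partial\bar\partial\log|\Omega|^2 = i\partial\bar\partial h .$$
Finally, $\partial_\vartheta$ is a Killing field and $\omega(\partial_\vartheta,\cdot) = -2\,dh$.
So $J\nabla h$ is a Killing field, which means that $\nabla^2h$ is $J$-invariant.
Thus $i\partial\bar\partial h = \nabla^2h(J\cdot,\cdot)$, and $Rc=\nabla^2h$.
\end{proof}

\end{document}
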